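\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm, top=2cm, right=2cm, bottom=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{Lemma}[Theor]{Lemma}
\newtheorem{prop}[Theor]{Proposition}
\newtheorem{cor}[Theor]{Corollary}
\newtheorem{defn}[Theor]{Definition}
\newtheorem{construction}[Theor]{Construction}
\newtheorem{rem}[Theor]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\LSym}{LSym}
\newcommand{\RG}{\mathrm{R}\Gamma_{\mathrm{crys}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\dq}{/\!\!/}
\newcommand{\ol}{\overline}
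\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}

\begin{document}

\title{\textbf{Derived crystalline cohomology is bounded up to isogeny}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The derived crystalline cohomology of a scheme which is not a local complete intersection can be non-zero in infinitely many negative degrees. We prove that only finitely many degrees survive inverting $p$. More precisely, if $X$ is of finite type over a perfect field and its complete intersection defect is at most $\delta$, where $\delta\geq 1$, then each cohomology group in degree $\leq -\delta$ is killed by a power of $p$. The same bound holds for derived divided power envelopes. In particular, the derived and the classical envelope of an almost complete intersection are isogenous. We show that the bound is optimal for every $\delta$, so that derived and classical crystalline cohomology differ in general even rationally. For finite schemes, the two envelopes are isogenous exactly when the defect is at most one.
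\end{abstract}

\tableofcontents

\section{Introduction and motivation.}

\subsection{Crystalline cohomology of singular schemes.}

Let $A$ be a finitely generated algebra over a perfect field $k$ of characteristic $p$, and let $W$ be the ring of Witt vectors of $k$. Write $A$ as a quotient of $P=W[x_{1},\dots,x_{n}]$. Adjoining divided powers of the kernel, compatibly with those of $p$, gives the \textbf{divided power envelope} $D^{\cl}$. The \textbf{crystalline cohomology} of $A$ is computed by the termwise $p$-adic completion of the complex
$$
D^{\cl}\longrightarrow D^{\cl}\otimes_{P}\Omega^{1}_{P/W}\longrightarrow \dots\longrightarrow D^{\cl}\otimes_{P}\Omega^{n}_{P/W},
$$
see \cite{BO78}. For singular $A$ this construction can behave badly. The ring $D^{\cl}$ may have $p$-torsion, and then the theory does not commute with reduction modulo $p$. Such torsion was found by Berthelot and Ogus \cite[Appendix]{BO83}; see also \cite[\S 4.1]{SW13} and \cite[\S 4]{Lau18}.

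The remedy, which originates in the derived De Rham complex of L.~Illusie \cite{Ill72}, is to derive the construction. It has been developed by Z.~Mao \cite{Mao21} and K.~Magidson \cite{Mag24}; see also \cite{Ant25}. One obtains the \textbf{derived divided power envelope} $\Env_{P}(A)$, a connective derived ring with $\pi_{0}\Env_{P}(A)=D^{\cl}$, and the \textbf{derived crystalline cohomology} $\RG(A/W)$, which we always take $p$-completed. Magidson characterizes derived crystalline cohomology as the universal derived divided power thickening of $A$, and deduces base change and the De Rham comparisons for all rings.

A universal property does not say how large an object is. If $A$ is a local complete intersection, the derived theory agrees with the classical one, by work of Illusie and B.~Bhatt \cite[Theorem 3.27]{Bh12b}. In characteristic $0$, Bhatt showed that the Hodge-completed derived theory agrees with algebraic De Rham cohomology for \emph{all} singularities \cite{Bh12a}. Nothing of this kind holds modulo $p$: for $A=k[x,y]/(x,y)^{2}$ there is cohomology in infinitely many negative degrees \cite[Example 3.21]{Bh12b}.

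This leaves the question of what remains after inverting $p$. The groups $\pi_{i}\Env_{P}(A)$ are torsion for $i>0$, but this does not settle the matter, because the $p$-completion of a group such as $\bigoplus_{m}\mathbb{Z}/p^{m}$ has infinite rank. What matters is the \emph{exponent} of these groups. The usual tool, the conjugate filtration, only describes them modulo $p$. As far as we know, it has not been decided whether derived and classical crystalline cohomology agree rationally, or even whether the derived theory is rationally bounded. We answer both questions.

The answer involves the \textbf{complete intersection defect} $\delta(X)$ of a scheme $X$. This is the largest value, over all points, of the number of equations needed to cut out $X$ in a smooth scheme minus the codimension. Thus $\delta(X)=0$ for local complete intersections, and the schemes with $\delta(X)\leq 1$ are the \textbf{almost complete intersections}. The definition extends to derived schemes (Definition \ref{defect}).

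\begin{Theor}\label{main}
Let $X$ be a scheme of finite type over $k$, or a derived scheme almost of finite type over $k$. Let $\delta=\max(1,\delta(X))$. For every $i\geq \delta$, the group $H^{-i}(\RG(X/W))$ is killed by a power of $p$. In particular, $\RG(X/W)[1/p]$ is concentrated in degrees $\geq 1-\delta$.
\end{Theor}

The $p$-completed derived De Rham cohomology of a scheme of finite type over $W$ is the derived crystalline cohomology of its derived special fiber \cite[\S 4.3]{Mag24}. So the theorem bounds that theory as well. Theorem \ref{main} follows from a statement about envelopes.

\begin{Theor}\label{main_envelope}
Let $P=W[x_{1},\dots,x_{n}]$, and let $A$ be a connective derived $P/p$-algebra with finitely generated homotopy modules, such that $P\rightarrow\pi_{0}A$ is surjective. Let $\delta=\max(1,\delta(A))$. For every $i\geq\delta$, the $i$-th homotopy groups of $\Env_{P}(A)$ and of its $p$-completion are killed by a power of $p$.
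\end{Theor}

We call a map an \textbf{isogeny} if each homotopy group of its cone is killed by a power of $p$. Up to isogeny, the comparison of derived and classical envelopes then extends one step beyond complete intersections.

\begin{cor}\label{aci}
If $A$ is an ordinary ring and $\delta(A)\leq 1$, then $\Env_{P}(A)\rightarrow D^{\cl}$ is an isogeny, and there is an isogeny from $\RG(A/W)$ to the derived $p$-completion of $D^{\cl}\otimes_{P}\Omega^{\bullet}_{P/W}$.
\end{cor}

It extends no further, and the bounds above are optimal.

\begin{Theor}\label{sharp}
Let $\delta\geq 1$.
\begin{enumerate}
\item If $A$ is a finite $k$-algebra with $\delta(A)=\delta$, then the $p$-power torsion of $\pi_{\delta-1}\Env_{P}(A)$ has infinite exponent. Consequently, for a finite $k$-algebra $A$, the map $\Env_{P}(A)\rightarrow D^{\cl}$ is an isogeny if and only if $\delta(A)\leq 1$.
\item Let $A$ be the $\delta$-th tensor power of $k[x,y]/(x,y)^{2}$, which has defect $\delta$. Then $H^{1-\delta}(\RG(A/W))[1/p]$ is infinite-dimensional.
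\end{enumerate}
\end{Theor}

Classical crystalline cohomology vanishes in negative degrees. So part 2 shows that the $p$-adic analogue of the theorem of \cite{Bh12a} is false, even rationally. The proof also shows that the \emph{classical} group $H^{0}_{\mathrm{crys}}[1/p]$ of the one-point scheme $\Spec k[x,y]/(x,y)^{2}$ is infinite-dimensional. This can be compared with \cite{Bh14}, where infinite generation is proved for mild complete intersection singularities.

Let us outline the proof of Theorem \ref{main_envelope}. We build $A$ from $P/p$ by attaching cells. The $1$-cells are the equations $f_{1},\dots,f_{r}$. They give a Koszul algebra, for which the bound is a statement about depth. Cells of dimension $\geq 3$ change the envelope only by an isogeny, by a computation in the spirit of H.~Cartan \cite{Car55}. The difficulty lies in the $2$-cells, which are the relations among the $f_{i}$. A $2$-cell can kill torsion of arbitrarily high order, and it does so by a base change of infinite Tor-dimension.

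We show that a relation is harmless if its coefficients are nilpotent modulo $p$. The main point is the case of a single relation $g\cdot t=0$ over a valuation ring. Here the self-similarity of the divided power algebra allows us to replace $g$ by $g^{p^{\ell}}$, at a cost which is bounded \emph{independently of $g$} when $\ell$ is chosen correctly (Proposition \ref{shift}). Over each valuation ring of a Noether normalization of $A$, we diagonalize the relations into these two kinds. The resulting bounds are uniform, and they descend by the derived direct summand theorem \cite{Bh18}.

\subsection{Notations and terminology.}

All rings are $\Zp$-algebras. A \textbf{derived ring} is a connective derived commutative ring, that is, an animated ring. Tensor products, the reduction $M/p^{m}$ and the $p$-completion $\widehat{M}$ are derived unless we say otherwise. We use both $\pi_{i}$ and $H^{-i}$ for the same group. The derived quotient of a ring by a sequence of elements is denoted $R\dq(f_{1},\dots,f_{r})$; its underlying module is the Koszul complex. We write $R\langle t_{1},\dots,t_{r}\rangle$ for the free divided power algebra and $\gamma_{n}$ for divided powers. If $R$ is $p$-torsion free, we put $\ol{R}=R/p$. The augmentation ideal of an augmented algebra $C$ is $C^{+}$.

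\section{Preliminaries.}

\subsection{Derived divided power envelopes.}

\begin{defn}
Let $R$ be a $p$-torsion free ring. A \textbf{derived quotient} of $\ol{R}$ is a derived $\ol{R}$-algebra $A$ for which $\ol{R}\rightarrow\pi_{0}A$ is surjective. We put $J(A)=\pi_{0}\fib(\ol{R}\rightarrow A)$. We let $\Env_{R}(A)$ be the underlying derived $R$-algebra of the derived divided power envelope of $R\rightarrow A$, relative to the divided power ring $R\rightarrow\ol{R}$.
\end{defn}

We use the following properties, established in \cite[\S\S 3--4]{Mao21}; compare \cite[\S\S 3.2, 4.3]{Mag24}.

\begin{itemize}
\item[(E1)] The functor $A\mapsto\Env_{R}(A)$ preserves colimits. For a map $R\rightarrow R'$ of $p$-torsion free rings, we have $\Env_{R}(A)\otimes_{R}R'\simeq\Env_{R'}(A\otimes_{R}R')$. In particular, $\Env_{R}(A)[1/p]\simeq R[1/p]$.
\item[(E2)] The envelope of the map $R[t_{1},\dots,t_{r}]\rightarrow\ol{R}$, $t_{i}\mapsto 0$, is $R\langle t_{1},\dots,t_{r}\rangle$.
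\item[(E3)] If $A$ is discrete, $\pi_{0}\Env_{R}(A)$ is the classical envelope $D^{\cl}$.
\item[(E4)] $\Env_{R}(A)$ is the uncompleted derived crystalline cohomology of $A$ relative to $R\rightarrow\ol{R}$.
\end{itemize}

We also use that derived crystalline cohomology is a Zariski sheaf, satisfies the K\"unneth formula, and is computed by polynomial resolutions. The passage from envelopes to cohomology is the Katz--Oda filtration.

\begin{prop}\label{KO}
Let $P=W[x_{1},\dots,x_{n}]$ and let $A$ be a derived quotient of $\ol{P}$. Then $\RG(A/W)$ has a finite filtration whose graded pieces are the $p$-completions of
$$
\Env_{P}(A)\otimes_{P}\Omega^{j}_{P/W}[-j],\qquad 0\leq j\leq n.
$$
If $A$ is discrete, there is a filtered map from $\RG(A/W)$ to the derived completion of $D^{\cl}\otimes_{P}\Omega^{\bullet}_{P/W}$, given on graded pieces by $\Env_{P}(A)\rightarrow D^{\cl}$.
\end{prop}

\begin{proof}
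For a discrete $\ol{P}$-algebra $C$, let $P[C]$ be the polynomial $P$-algebra on the set $C$. Let $F_{W}(C)$ and $F_{P}(C)$ be the De Rham complexes of the classical envelope of $P[C]\rightarrow C$, relative to $W$ and to $P$. Filter $F_{W}(C)$ by the ideals generated by $\Omega^{j}_{P/W}$. The graded pieces are $F_{P}(C)\otimes_{P}\Omega^{j}_{P/W}[-j]$. For polynomial $C$, the two complexes compute uncompleted crystalline cohomology over $W$ and over $P$. Realizing over a polynomial resolution $C_{\bullet}$ of $A$ and using (E4), we get the filtration.

If $A$ is discrete, the augmentation $C_{\bullet}\rightarrow A$ gives a filtered map to $F_{W}(A)$. This complex is filtered quasi-isomorphic to $D^{\cl}\otimes_{P}\Omega^{\bullet}_{P/W}$ by the divided power Poincar\'e lemma. The map $\Env_{P}(A)\rightarrow D^{\cl}$ on the zeroth piece is an algebra map, defined naturally for every $p$-torsion free base in place of $P$. By the torsion free case (E2) it preserves divided powers, so it is the truncation map.
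\end{proof}

\begin{defn}\label{defect}
Let $A$ be a derived quotient of $\ol{P}$ with finitely generated homotopy modules, and let $x\in\Spec\pi_{0}A$. Let $r(x)$ be the minimal number of generators of $J(A)_{x}$. The \textbf{virtual dimension} and the \textbf{defect} at $x$ are
$$
\vdim(x)=\dim\ol{P}_{x}-r(x),\qquad \delta(x)=\dim(\pi_{0}A)_{x}-\vdim(x).
$$
We let $\delta(A)$ be the maximum of $\delta(x)$ over all $x$.
\end{defn}

The transitivity triangle for $k\rightarrow\ol{P}\rightarrow A$ shows that $n-r(x)$ is the difference of the dimensions of $\pi_{0}$ and $\pi_{1}$ of $\mathbb{L}_{A/k}\otimes\kappa(x)$. Hence these invariants do not depend on $P$, and $\delta(X)$ makes sense for a derived scheme $X$ almost of finite type.

\subsection{Isogenies.}

\begin{defn}
A complex $M$ with $\pi_{i}M=0$ for $i\ll 0$ is \textbf{negligible} if each $\pi_{i}M$ is killed by a power of $p$. An \textbf{isogeny} is a map with negligible cone. A connective complex $M$ is \textbf{$\delta$-bounded} if $\pi_{i}\widehat{M}$ is killed by a power of $p$ for each $i\geq\delta$. A family of connective complexes, or of maps between them, has one of these properties \textbf{uniformly} if the power of $p$ can be chosen to depend only on $i$.
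\end{defn}

Isogenies satisfy the two-out-of-three property. Negligible complexes are $p$-complete, so $\delta$-boundedness is invariant under isogenies. It also passes to retracts. The same holds uniformly in families.

\begin{Lemma}\label{tensor}
Let $C$ be a derived ring and $M\rightarrow M'$ an isogeny of $C$-modules. For any connective $C$-module $N$, the map $M\otimes_{C}N\rightarrow M'\otimes_{C}N$ is an isogeny. The powers of $p$ depend only on those for $M\rightarrow M'$.
\end{Lemma}

\begin{proof}
Let $Q$ be the cone. Only the finitely many Postnikov layers $\pi_{j}Q$ with $j\leq i$ contribute to $\pi_{i}(Q\otimes_{C}N)$. A power of $p$ which kills $\pi_{j}Q$ is zero as an endomorphism of this $C$-module, and hence of $\pi_{j}Q\otimes_{C}N$.
\end{proof}

\begin{Lemma}\label{detect}
Let $M\rightarrow M_{\alpha}$ be a family of maps of connective complexes, with the $M_{\alpha}$ uniformly $\delta$-bounded. Assume that for each $i\geq\delta$, the kernel of
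$$
\pi_{i}(M/p^{m})\longrightarrow\prod_{\alpha}\pi_{i}(M_{\alpha}/p^{m})
$$
is killed by a power of $p$ independent of $m$. Then $M$ is $\delta$-bounded.
\end{Lemma}

\begin{proof}
For $i>\delta$, the groups $\pi_{i}(M_{\alpha}/p^{m})$ are killed by a power of $p$ independent of $\alpha$ and $m$. Hence so are the groups $\pi_{i}(M/p^{m})$. The group $\lim_{m}\pi_{\delta}(M_{\alpha}/p^{m})$ is a quotient of $\pi_{\delta}\widehat{M}_{\alpha}$, so $\lim_{m}\pi_{\delta}(M/p^{m})$ has finite exponent too. We conclude by the Milnor sequence
$$
0\rightarrow{\lim_{m}}^{1}\pi_{i+1}(M/p^{m})\rightarrow\pi_{i}\widehat{M}\rightarrow\lim_{m}\pi_{i}(M/p^{m})\rightarrow 0.
$$
\end{proof}

Let $S$ be a regular domain of finite dimension with fraction field $F$, and fix an algebraic closure $\ol{F}$. The \textbf{Riemann--Zariski space} $Z(S)$ is the set of valuation rings of $\ol{F}$ containing $S$. It is quasi-compact for the topology in which the valuation rings containing a given finitely generated $S$-subalgebra form an open set.

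We need the derived direct summand theorem \cite[Theorem 1.2]{Bh18}: \emph{if $Y\rightarrow\Spec S$ is proper and surjective, then $S\rightarrow\mathrm{R}\Gamma(Y,\mathcal{O}_{Y})$ splits in the derived category of $S$.}

\begin{prop}\label{valuative}
Let $M$ be a connective $S$-module. If the complexes $M\otimes_{S}V$, $V\in Z(S)$, are uniformly $\delta$-bounded, then $M$ is $\delta$-bounded.
\end{prop}

\begin{proof}
Put $Z=Z(S)$ and $e=\dim S$. As a locally ringed space, $Z$ is the cofiltered limit of the integral proper $S$-schemes $Y$ whose function field is a finite extension of $F$ inside $\ol{F}$. The stalk of $\mathcal{O}_{Z}$ at $V$ is $V$. Thus $Z$ is a spectral space of dimension $\leq e$, and so has cohomological dimension $\leq e$ \cite[Tag 0A3G]{SP}.

Fix $i\geq\delta$ and $m$. Represent $M/p^{m}$ by a complex of free $S$-modules in homological degrees $\geq 0$, and let $N$ be its part in degrees $\leq i+e+1$. The map
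$$
\pi_{i}N\longrightarrow H^{-i}(Z,N\otimes_{S}\mathcal{O}_{Z})=\operatorname{colim}_{Y}\pi_{i}\bigl(N\otimes_{S}\mathrm{R}\Gamma(Y,\mathcal{O}_{Y})\bigr)
$$
is injective by the direct summand theorem. By the hypercohomology spectral sequence, the kernel of the map from its target to $\prod_{V}\pi_{i}(N\otimes_{S}V)$ is filtered by subquotients of
$$
H^{j}\bigl(Z,\pi_{i+j}(N\otimes_{S}\mathcal{O}_{Z})\bigr),\qquad 1\leq j\leq e.
$$
The sheaves appearing here have stalks $\pi_{i+j}(M\otimes_{S}V/p^{m})$ with $i+j>\delta$. They are therefore killed by a power of $p$ independent of $m$, and Lemma \ref{detect} applies.
\end{proof}

\section{Divided powers up to isogeny.}

\subsection{Presentations.}

Throughout this section $R$ is a $p$-torsion free ring. The basic object is the discrete graded ring
$$
B=\Zp\langle u\rangle/(u)=\Zp\oplus\bigoplus_{n\geq 1}(\Zp/n)\,\gamma_{n}(u),
$$
where $(u)$ is the ordinary principal ideal. We call the grading the \textbf{weight}, and put $B_{R}=B\otimes_{\Zp}R$.

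\begin{construction}\label{presentations}
For $f=(f_{1},\dots,f_{r})$ in $R$, let $K(f)=\ol{R}\dq(f)$. The map $R\rightarrow K(f)$ is the base change of the map $R[t]\rightarrow\ol{R}$, $t_{i}\mapsto 0$, along $R[t]\rightarrow R$, $t_{i}\mapsto f_{i}$. By (E1) and (E2), its envelope is
$$
D(f):=R\langle t_{1},\dots,t_{r}\rangle\dq(t_{1}-f_{1},\dots,t_{r}-f_{r}).
$$
For example, the envelope of $K(0)=\LSym_{\ol{R}}(\ol{R}[1])$ is $B_{R}$.

A \textbf{relation} is a polynomial
$$
w=pa_{0}+a_{1}t_{1}+\dots+a_{r}t_{r},\qquad a_{i}\in R,\qquad\text{such that }w(f)=0.
$$
Thus $w=\sum_{i\geq 1}a_{i}(t_{i}-f_{i})$. The homomorphism $R[u]\rightarrow R[t]$, $u\mapsto w$, is compatible with the maps to $\ol{R}$ and to $R$, both of which send $u$ to $0$. So it induces a map $K(0)\rightarrow K(f)$, which represents the Koszul cycle $(a_{1},\dots,a_{r})$ in $\pi_{1}K(f)$. Every class in $\pi_{1}K(f)$ arises in this way. The induced map of envelopes is
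$$
B_{R}\longrightarrow D(f),\qquad\gamma_{n}(u)\longmapsto\gamma_{n}(w).
$$

A \textbf{presentation} $(f;w)$ consists of $f$ and finitely many relations $w_{1},\dots,w_{s}$. We let $K(f;w)$ be the result of attaching a $2$-cell to $K(f)$ along each $w_{j}$. By (E1), its envelope is
$$
D(f;w):=D(f)\otimes_{B^{\otimes s}}\Zp.
$$
\end{construction}

\begin{rem}\label{moves}
These constructions commute with base change in $R$. Up to equivalence, $D(f)$ and $D(f;w)$ are unchanged by the following changes of coordinates:
\begin{enumerate}
\item an invertible linear change of the relations $w_{j}$;
\item an invertible linear change of the variables $t_{i}$, applied also to the $f_{i}$;
\item a translation $t_{i}'=t_{i}+pb_{i}$, $f_{i}'=f_{i}+pb_{i}$ with $b_{i}\in R$. This replaces $a_{0}$ by $a_{0}-\sum_{i\geq 1}a_{i}b_{i}$.
\end{enumerate}
We call two presentations \textbf{equivalent} if they are related by these operations.
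\end{rem}

\subsection{Cells of higher dimension.}

Put $u_{j}=u^{p^{j}}/p^{(p^{j}-1)/(p-1)}$, which is a unit multiple of $\gamma_{p^{j}}(u)$. The monomials in the $u_{j}$ with all exponents $<p$ form a basis of $\Zp\langle u\rangle$. This gives the familiar description by a regular sequence
\begin{equation}\label{tower}
\Zp\langle u\rangle=\Zp[u_{0},u_{1},u_{2},\dots]\dq(u_{0}^{p}-pu_{1},\;u_{1}^{p}-pu_{2},\;\dots).
\end{equation}
For an augmented derived $\Zp$-algebra $C$, let $\Sigma C=\Zp\otimes_{C}\Zp$ be its suspension.

\begin{Lemma}\label{suspension}
For $j\geq 1$, the complex $(\Sigma^{j}B)^{+}$ is $j$-connective and negligible.
\end{Lemma}

\begin{proof}
Let $U$ be the free $\Zp$-module on $u_{1},u_{2},\dots$. Setting $u_{0}=0$ in (\ref{tower}), we see that $B$ is the cofiber, in augmented algebras, of an endomorphism of $\LSym(U)$ with linear part $-p$. Suspension preserves cofibers and sends $\LSym(U)$ to $\LSym(U[1])$. An endomorphism of this free algebra is determined up to homotopy by its effect on $\pi_{1}=U$, which here is $-p$. Therefore
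$$
\Sigma^{j}B\simeq\LSym\bigl((U/p)[j]\bigr),\qquad j\geq 1.
$$
The summand $\LSym^{n}((U/p)[j])$ is $\max(n,j)$-connective for $n\geq 1$. Multiplication by $p$ on $U/p$ is zero, and it induces multiplication by $p^{n}$ on this summand. So $p^{i}$ kills $\pi_{i}(\Sigma^{j}B)^{+}$.
\end{proof}

\begin{prop}\label{skeleton}
Assume that $R$ is Noetherian, and let $A$ be a derived quotient of $\ol{R}$ with finitely generated homotopy modules. Let $\xi_{1},\dots,\xi_{r}$ generate $J(A)$, and let $f_{i}\in R$ lift the image of $\xi_{i}$ in $\ol{R}$. Then there is a presentation $(f;w)$ and a map $K(f;w)\rightarrow A$ for which
$$
D(f;w)\longrightarrow\Env_{R}(A)
$$
is an isogeny. The coefficients of each relation satisfy $\sum_{i\geq 1}a_{i}\xi_{i}=0$.
\end{prop}

\begin{proof}
The $\xi_{i}$ give a map $K_{1}=K(f)\rightarrow A$ with $1$-connective fiber. Killing the lowest homotopy module of the fiber at each step, we write $A$ as the colimit of $K_{1}\rightarrow K_{2}\rightarrow\cdots$, where $K_{j+1}$ is obtained from $K_{j}$ by attaching finitely many cells of dimension $j+1$. Thus $K_{2}=K(f;w)$ for some $w$. The class of a relation dies in $\pi_{1}A$, so its boundary $\sum a_{i}\xi_{i}$ vanishes in $J(A)$.

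For $j\geq 2$, a cell of dimension $j+1$ is attached by base change along $\LSym_{\ol{R}}(\ol{R}[j])\rightarrow\ol{R}$. By (E1), the effect on envelopes is base change along $\Sigma^{j-1}B\rightarrow\Zp$. By Lemmas \ref{suspension} and \ref{tensor}, this is an isogeny with $j$-connective cone. Only finitely many cells affect a given homotopy group.
\end{proof}

\subsection{Small relations.}

The map $B\rightarrow\Zp$ is not an isogeny, so the previous argument does not apply to $2$-cells. We first treat a class of relations for which its conclusion still holds.

\begin{defn}
A relation is \textbf{small} if all of $a_{0},a_{1},\dots,a_{r}$ are nilpotent in $\ol{R}$.
\end{defn}

\begin{Lemma}\label{small}
Let $B\rightarrow D(f)$ be the map defined by a small relation $w$. For every derived $D(f)$-algebra $C$, the map $C\rightarrow C\otimes_{B}\Zp$ is an isogeny.
\end{Lemma}

\begin{proof}
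Let $\mathfrak{a}=(a_{0},\dots,a_{r})$. Expanding the divided powers of a sum gives $\gamma_{n-1}(w)\in\mathfrak{a}^{n-1}R\langle t\rangle$. Some power of $\mathfrak{a}$ lies in $pR$, so $\mathfrak{a}^{n-1}\subset nR$ for all large $n$. For such $n$, the identity $n\gamma_{n}(w)=w\gamma_{n-1}(w)$ in the torsion free ring $R\langle t\rangle$ shows that $\gamma_{n}(w)$ is a multiple of $w$. Hence $\gamma_{n}(w)$ vanishes in $\pi_{0}D(f)$.

It follows that a power of $B^{+}$ kills $\pi_{*}C$. So each $\pi_{j}C$ has a finite filtration on whose graded pieces $N$ the ring $B$ acts through $\Zp$. For such $N$, the complex
$$
N\otimes_{B}B^{+}\simeq N\otimes_{\Zp}(\Sigma B)^{+}[-1]
$$
is negligible by Lemma \ref{suspension}. Hence the fiber $C\otimes_{B}B^{+}$ is negligible.
\end{proof}

The next lemma lets us enlarge the base ring so that more relations become small.

\begin{defn}
Let $Q$ be a Noetherian $p$-torsion free ring and $f\in Q^{r}$. A subring $R\subset Q[1/p]$ is \textbf{$f$-admissible} if it contains $Q[f_{1}^{p}/p,\dots,f_{r}^{p}/p]$ and is finite over it.
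\end{defn}

\begin{Lemma}\label{tube}
Let $R\subset Q[1/p]$ be $f$-admissible, and form $D(f)$ over $Q$. For every connective $D(f)$-module $M$, the map $M\rightarrow M\otimes_{Q}R$ is an isogeny.
\end{Lemma}

\begin{proof}
Let $T=Q[z_{1},\dots,z_{r}]\dq(pz_{i}-f_{i}^{p})$. Since $f_{i}^{p}$ is divisible by $p$ in $\pi_{0}D(f)$, there is a map of derived $Q$-algebras $T\rightarrow D(f)$. Consider the map $T\rightarrow R$, $z_{i}\mapsto f_{i}^{p}/p$. The homotopy groups of its cone are finitely generated over the Noetherian ring $\pi_{0}T$ and vanish after inverting $p$. So it is an isogeny. The same argument with $R$ in place of $Q$ shows that $T\otimes_{Q}R\rightarrow R$ is an isogeny. Hence so is $T\rightarrow T\otimes_{Q}R$. Now tensor with $M$ over $T$ and use Lemma \ref{tensor}.
\end{proof}

\subsection{One relation over a valuation ring.}

For $g\in R$, let $[g]$ be the endomorphism of $B_{R}$ which multiplies the part of weight $n$ by $g^{n}$. The envelope of the presentation with one equation $f=0$ and one relation $w=gt$ is
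$$
B_{R}(g):=B_{R}\otimes_{[g],B_{R}}R.
$$
It equals $R$ if $g$ is a unit, and it is isogenous to $B_{R}$ if $g$ is nilpotent modulo $p$. The constants given by Lemma \ref{small} grow without bound as $g$ approaches a unit. The following proposition supplies a different isogeny, whose constants do not grow.

\begin{prop}\label{shift}
Let $V$ be a $p$-torsion free valuation ring and $g\in V$. Then $B_{V}(g)$ is connected either to $V$ or to $B_{V}$ by a zigzag of at most two isogenies of $V$-modules. These isogenies are uniform in $V$ and $g$.
\end{prop}

\begin{proof}
We start with an observation. Let $C$ be any non-negatively graded $V$-algebra with $C_{0}=V$. Then $g^{n}$ kills the homotopy of $C\otimes_{[g],C}V$ in each weight $n\geq 1$. Indeed, multiplication by $g^{n}$ in weight $n$ is induced by the endomorphism $([g],[g])$ of the arrow $[g]:C\rightarrow C$. This endomorphism is the composite of $([g],\mathrm{id})$ and $(\mathrm{id},[g])$, so it factors through the identity arrow of $C$, whose cofiber is $V$.

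There are now three cases.

\emph{Case 1: no power of $g$ is divisible by $p$.} Then every $g^{n}$ divides $p$. By the observation, $p$ kills $\pi_{*}B_{V}(g)^{+}$.

\emph{Case 2: $p$ divides $g$.} Since $n$ divides $p^{n}$ in $\Zp$, the endomorphism $[g]$ of the discrete ring $B_{V}$ factors through $V$. Hence $B_{V}(g)\simeq B_{V}\otimes_{\Zp}\Sigma B$. By Lemma \ref{suspension}, the map $B_{V}\rightarrow B_{V}(g)$ is a uniform isogeny.

\emph{Case 3: the least $\ell$ for which $p$ divides $g^{p^{\ell}}$ exists and is $\geq 1$.} Put $q=p^{\ell}$. Then $g^{q/p}$ divides $p$, so $g^{q}$ divides $p^{p}$. By Case 2, it suffices to construct a uniform isogeny $B_{V}(g)\rightarrow B_{V}(g^{q})$.

Let $\Gamma'\subset V\langle u\rangle$ be the subalgebra generated by $u_{0},\dots,u_{\ell}$, and let $B'=\Gamma'/(u)$. The ring $\Gamma'$ is free over $V[u_{\ell}]$ on elements of weights $0,\dots,q-1$. The elements $u_{\ell},u_{\ell+1},\dots$ generate a copy of the divided power algebra $V\langle u_{\ell}\rangle$. By (\ref{tower}), we have $V\langle u\rangle=\Gamma'\otimes_{V[u_{\ell}]}V\langle u_{\ell}\rangle$, and therefore
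$$
V\otimes_{B'}B_{V}\simeq V\langle u_{\ell}\rangle/(u_{\ell})\cong B_{V}.
$$
Under this identification $[g]$ induces $[g^{q}]$. Put $H=B'\otimes_{[g],B'}V$. Interchanging pushouts, we obtain
$$
V\otimes_{H}B_{V}(g)\simeq B_{V}(g^{q}).
$$
By Lemma \ref{tensor}, it remains to prove that $H\rightarrow V$ is a uniform isogeny. We claim that
\begin{equation}\label{estimate}
g^{(i+1)q}\cdot\pi_{i}H^{+}=0,
\end{equation}
so that $p^{(i+1)p}$ kills $\pi_{i}H^{+}$.

In weights $\leq(i+1)q$ the claim follows from the observation. For larger weights, put
$$
E=B'\dq(u_{\ell}),\qquad N=B'\dq(g^{q}u_{\ell}),\qquad\text{so that}\qquad H\simeq N\otimes_{E}V.
$$
The complex $E=(\Gamma'/u_{\ell})\dq(u)$ lives in weights $0,\dots,q$. The factorization of $g^{q}u_{\ell}$ gives a cofiber sequence of graded $V$-modules
$$
B'\dq(g^{q})\longrightarrow N\longrightarrow B'\dq(u_{\ell}),
$$
in which the weights of the first term are shifted by $q$. Hence multiplication by $g^{q}$ is null-homotopic on $N$ in each weight $>q$. The bar construction filters $H$ with graded pieces $N\otimes_{V}(E^{+})^{\otimes j}[j]$. Only the $i+1$ pieces with $j\leq i$ contribute to $\pi_{i}$. In total weight $>(i+1)q$, these pieces involve only weights $>q$ of $N$, so each is killed by $g^{q}$. This proves (\ref{estimate}).
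\end{proof}

\section{Derived crystalline cohomology up to isogeny.}

\subsection{Charts and the Koszul algebra.}

Let $P$, $A$ and $\delta\geq 1$ be as in Theorem \ref{main_envelope}.

\begin{construction}\label{chart}
Let $x$ be a closed point of $\Spec\pi_{0}A$. Let $c$ be the height at $x$ of the kernel of $\ol{P}\rightarrow\pi_{0}A$, and put $d=n-c$ and $r=c+\delta$. Since $r(x)=c+\delta(x)\leq r$, we can choose $\xi_{1},\dots,\xi_{r}\in J(A)$ generating $J(A)_{x}$. Lift their images in $\ol{P}$ to $f_{1},\dots,f_{r}\in P$. By prime avoidance, we may assume that $f_{1},\dots,f_{c}$ is a regular sequence in $\ol{P}_{x}$. Complete it to a system of parameters by elements $y_{1},\dots,y_{d}\in P$.

The map $W[y_{1},\dots,y_{d},t_{1},\dots,t_{c}]\rightarrow P$, $t_{i}\mapsto f_{i}$, is quasi-finite at $x$. It is also flat at $x$, because the two local rings are regular of the same dimension. A quasi-finite map becomes finite near a given point after an \'etale base change \cite[Tag 00UJ]{SP}. So there is a domain $S$, \'etale over $W[y]$, and a ring $Q$, obtained from $P\otimes_{W[y]}S$ by inverting one element, with the following properties:
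\begin{enumerate}
\item $\Spec Q$ has a point over $x$, and $\xi_{1},\dots,\xi_{r}$ generate $J(A\otimes_{P}Q)$;
\item $Q$ is flat over $S[t_{1},\dots,t_{c}]$;
\item $Q/(p,f_{1},\dots,f_{c})$ is finite over $S$.
\end{enumerate}
We call $(S,Q,f)$ a \textbf{chart} at $x$. Note that $S$ is regular and that $Q$ is \'etale over $P$.
\end{construction}

In this subsection and the next, we fix a chart. We also fix a presentation $(f;w)$ over $Q$, given by Proposition \ref{skeleton} for $A\otimes_{P}Q$. For an $S$-algebra $S'$ we write $Q_{S'}=Q\otimes_{S}S'$.

\begin{Lemma}\label{koszul}
For every $V\in Z(S)$, the $p$-completion of $D(f)\otimes_{S}V$ has no homotopy in degrees $\geq\delta$.
\end{Lemma}

\begin{proof}
We may assume that $p$ is not a unit in $V$. Put $\Lambda=V\langle t_{1},\dots,t_{r}\rangle$ and $N=Q_{V}\otimes_{V[t_{1},\dots,t_{c}]}\Lambda$. Then $N$ is flat over $\Lambda$, and
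$$
D(f)\otimes_{S}V\simeq N\dq(t_{c+1}-f_{c+1},\dots,t_{r}-f_{r}).
$$
Since $t_{i}^{p}\in p\Lambda$, the $\Lambda/p$-module $N/p$ is a base change of $Q/(p,f_{1}^{p},\dots,f_{c}^{p})$, which is finite and flat over $S[t_{1},\dots,t_{c}]/(p,t_{1}^{p},\dots,t_{c}^{p})$. The ring $\Lambda/p$ is local, so $N/p$ is finite free. Hence $\widehat{N}$ is a finite free $\widehat{\Lambda}$-module. Moreover, $\widehat{\Lambda}$ is a domain, being a subring of $\widehat{V}[1/p][[t_{1},\dots,t_{r}]]$.

The completion in question is thus a Koszul complex of length $r-c=\delta$ on $\widehat{N}$. Its $\pi_{\delta}$ is the submodule of $\widehat{N}$ on which $t_{i}=f_{i}$ for all $i$. The generic fiber of $Q$ over $S$ has dimension $c<r$, so $G(f_{1},\dots,f_{r})=0$ for some non-zero polynomial $G$. After rescaling, $G$ has coefficients in $V$, one of which is a unit. Then $G(t)$ is a non-zero element of $\widehat{\Lambda}$ which kills $\pi_{\delta}$. As $\widehat{N}$ is free, $\pi_{\delta}=0$.
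\end{proof}

\subsection{Diagonalizing the relations.}

The constant term of a relation is controlled by its other coefficients. This is a standard computation with a Frobenius lift.

\begin{Lemma}\label{frobenius}
There are $d_{1},\dots,d_{r}\in Q$ such that every relation over $Q$ satisfies
$$
a_{0}^{p}+\sum_{i\geq 1}d_{i}a_{i}^{p}\in(p,f_{1},\dots,f_{r}).
$$
\end{Lemma}

\begin{proof}
Since $Q$ is smooth over $W$, the Frobenius of $\ol{Q}$ lifts to an endomorphism $\varphi$ of $Q/p^{2}$. Write $\varphi(f_{i})=f_{i}^{p}+pd_{i}$. Modulo the ideal $p\cdot(p,f_{1},\dots,f_{r})$ we have
$$
\sum_{i\geq 1}\varphi(a_{i})f_{i}^{p}\equiv\sum_{i\geq 1}a_{i}^{p}f_{i}^{p}\equiv\Bigl(\sum_{i\geq 1}a_{i}f_{i}\Bigr)^{p}=(-pa_{0})^{p}\equiv 0.
$$
Applying $\varphi$ to $pa_{0}+\sum a_{i}f_{i}=0$, we find that $p(a_{0}^{p}+\sum d_{i}a_{i}^{p})$ lies in this ideal. Now cancel $p$.
\end{proof}

\begin{defn}
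Let $S_{0}$ be a ring. A presentation over an $S_{0}$-algebra is \textbf{diagonal} if for some $\rho\geq 0$ we have $f_{j}=0$ and $w_{j}=g_{j}t_{j}$ with $g_{j}\in S_{0}$ for $j\leq\rho$, while $w_{j}$ is small for $j>\rho$.
\end{defn}

\begin{prop}\label{diagonal}
For every $V\in Z(S)$ there exist a finitely generated $S$-subalgebra $S_{0}\subset V$, an $f$-admissible subring $R\subset Q_{S_{0}}[1/p]$, and finitely many elements $h_{\lambda}\in R$, such that:
\begin{enumerate}
\item $\Spec\ol{R}$ is the disjoint union of the open sets $h_{\lambda}\neq 0$;
\item over each $R[1/h_{\lambda}]$, the presentation $(f;w)$ is equivalent to a diagonal one.
\end{enumerate}
\end{prop}

\begin{proof}
If $p$ is a unit in $V$, take $S_{0}=S[1/p]$ and no $h_{\lambda}$. Otherwise let $\qq=\sqrt{pV}$, which is a prime ideal. Every element of $V\smallsetminus\qq$ divides $p$. The fraction field $\kappa$ of the valuation ring $V/\qq$ is algebraically closed.

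\emph{Step 1: making the coefficients nearly constant.} Inside $Q_{V}[1/p]$, consider
$$
T=Q_{V}[f_{1}^{p}/p,\dots,f_{r}^{p}/p],\qquad T'=(V\smallsetminus\qq)^{-1}T,\qquad\nn=\sqrt{pT'}.
$$
Then $pT'\subset T$. The ring $T'/\nn$ is a reduced $\kappa$-algebra in which $p$ and the $f_{i}$ vanish. By property 3 of a chart, the image of $Q_{V}$ in $T'/\nn$ is finite over $V/\qq$. It therefore generates a finite reduced $\kappa$-algebra $\bigoplus_{\lambda}\kappa\,\epsilon_{\lambda}$, where the $\epsilon_{\lambda}$ are orthogonal idempotents with sum $1$. Since $V/\qq$ is integrally closed, the image lies in $\bigoplus_{\lambda}(V/\qq)\epsilon_{\lambda}$.

Let $\widetilde{R}\subset T'$ be the preimage of the subring of $T'/\nn$ generated by the image of $T$ and the $\epsilon_{\lambda}$. Every element of $\nn$ has a power in $p^{2}T'\subset pT$. Hence $\widetilde{R}$ is integral over $T$, and $\nn$ is an ideal of $\widetilde{R}$ whose elements are nilpotent modulo $p$. Also, $g\nn=\nn$ for every $g\in V\smallsetminus\qq$.

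Fix $\lambda$, and let $O$ be the localization of $\widetilde{R}$ at all lifts of $\epsilon_{\lambda}$. We write $\nn$ also for $\nn O$. Then $O/\nn$ is reduced, $1+\nn$ is a group of units, and $Q$ maps into the subring $O'=V+\nn$ of $O$.

\emph{Step 2: the constant terms.} Let $d_{i}$ be as in Lemma \ref{frobenius}. Every element of $V$ has a $p$-th root in $V$, so there are $b_{i}\in V$ with $b_{i}^{p}\equiv-d_{i}$ modulo $\nn$. For each relation, the $p$-th power of $a_{0}-\sum a_{i}b_{i}$ lies in $\nn$, and hence so does this element itself. After the translation $t_{i}'=t_{i}+pb_{i}$, we may therefore assume that $a_{0}\in\nn$ for every relation.

\emph{Step 3: elimination.} Consider the $r\times s$ matrix formed by the remaining coefficients, and write each entry as $\alpha+\nu$ with $\alpha\in V$ and $\nu\in\nn$. Suppose that some entry is not in $\nn$. Choose an entry $g+\nu$ such that $g$ divides all the other $\alpha$. Then $g\notin\qq$, so $g$ divides every entry in $O'$. Moreover, $g+\nu=g(1+\nu/g)$ is $g$ times a unit of $O'$. By row and column operations over $O'$, we can replace this entry by $g$ and clear the rest of its row and column. These are operations 1 and 2 of Remark \ref{moves}, and they keep all the $a_{0}$ in $\nn$.

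Repeat this until the remaining block has entries in $\nn$. We obtain relations $w_{j}=p\nu_{j}+g_{j}t_{j}$ for $j\leq\rho$, with $\nu_{j}\in\nn$ and $g_{j}\in V\smallsetminus\qq$. The other relations are small and do not involve $t_{1},\dots,t_{\rho}$. Translating $t_{j}$ by $p\nu_{j}/g_{j}$, we get $w_{j}=g_{j}t_{j}$. Then $g_{j}f_{j}=0$, and so $f_{j}=0$, because $g_{j}$ divides $p$. The presentation is now diagonal over $O$.

\emph{Step 4: spreading out.} The changes of coordinates, their inverses, and the identities expressing nilpotence modulo $p$ involve finitely many elements. They are therefore defined over $\widetilde{R}[1/h_{\lambda}]$ for some lift $h_{\lambda}$ of $\epsilon_{\lambda}$. The elements $1-\sum h_{\lambda}$ and $h_{\lambda}h_{\mu}$, $\lambda\neq\mu$, are nilpotent modulo $p$. Finally, since $\widetilde{R}$ is integral over $T$, it is a filtered union of $f$-admissible subrings $R\subset Q_{S_{0}}[1/p]$, with $S_{0}\subset V$ finitely generated over $S$. All of the above holds over a large enough $R$, with $g_{j}\in S_{0}$.
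\end{proof}

\subsection{The boundedness theorem.}

\begin{proof}[Proof of Theorem \ref{main_envelope}]
We first show that $D(f;w)$ is $\delta$-bounded for a given chart. Take $S_{0}$, $R$ and $h_{\lambda}$ as in Proposition \ref{diagonal}, and put $R_{\lambda}=R[1/h_{\lambda}]$. For $M=D(f)$ and for $M=D(f;w)$, we have $S_{0}$-linear maps
\begin{equation}\label{cover}
M\otimes_{S}S_{0}\longrightarrow M\otimes_{Q}R\longrightarrow\prod_{\lambda}M\otimes_{Q}R_{\lambda}.
\end{equation}
The first is an isogeny by Lemma \ref{tube}, and the second is an equivalence modulo $p$.

Fix $\lambda$ and use the diagonal presentation over $R_{\lambda}$. Let $D'$ be the algebra $D(f_{\rho+1},\dots,f_{r})$ formed from its last $r-\rho$ equations. Then
\begin{equation}\label{first}
D(f)\otimes_{Q}R_{\lambda}\simeq D'\otimes_{\Zp}B^{\otimes\rho}.
\end{equation}
Attach the first $\rho$ relations, and then the small ones. By Lemma \ref{small}, we get an isogeny
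\begin{equation}\label{second}
D'\otimes_{S_{0}}B_{S_{0}}(g_{1})\otimes_{S_{0}}\dots\otimes_{S_{0}}B_{S_{0}}(g_{\rho})\longrightarrow D(f;w)\otimes_{Q}R_{\lambda}.
\end{equation}

Now let $V$ range over all the points of $Z(S)$ that contain $S_{0}$, and apply $-\otimes_{S_{0}}V$. By Lemma \ref{tensor}, the isogenies above become uniform families of isogenies. By Lemma \ref{koszul}, (\ref{cover}) and (\ref{first}), the complexes
$$
D'\otimes_{S_{0}}B_{V}^{\otimes\rho}
$$
are uniformly $\delta$-bounded. Since $V$ is a retract of $B_{V}$, this remains true if some of the factors $B_{V}$ are replaced by $V$. By Proposition \ref{shift} and Lemma \ref{tensor}, it then holds with the factors $B_{V}(g_{1}),\dots,B_{V}(g_{\rho})$. By (\ref{second}) and (\ref{cover}), the complexes $D(f;w)\otimes_{S}V$ with $V\supset S_{0}$ are uniformly $\delta$-bounded.

By Proposition \ref{diagonal}, the open sets $\{V\supset S_{0}\}$ obtained in this way cover $Z(S)$. By quasi-compactness, finitely many of them suffice, so the bounds are uniform on all of $Z(S)$. Proposition \ref{valuative} now shows that $D(f;w)$ is $\delta$-bounded. By Proposition \ref{skeleton}, so is $\Env_{P}(A)\otimes_{P}Q$.

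Put $D=\Env_{P}(A)$. The $p$-th power of any element of $\ker(P\rightarrow\pi_{0}A)$ is divisible by $p$ in $\pi_{0}D$. Hence the $P$-modules $\pi_{i}(D/p^{m})$ are supported on $\Spec\pi_{0}A$. This set is covered by the images of finitely many charts $Q_{\alpha}$, which are flat over $P$. So $\pi_{i}(D/p^{m})$ injects into $\prod_{\alpha}\pi_{i}(D\otimes_{P}Q_{\alpha}/p^{m})$, and $D$ is $\delta$-bounded by Lemma \ref{detect}. This is the assertion about $\widehat{D}$.

Finally, let $i\geq\delta$. The group $\pi_{i}D$ is $p$-power torsion by (E1). Its $p^{m}$-torsion is a quotient of $\pi_{i+1}(D/p^{m})$, whose exponent is bounded independently of $m$. So $\pi_{i}D$ has finite exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{aci}]
Suppose first that $X=\Spec A$. By Proposition \ref{KO}, the group $H^{-i}(\RG(A/W))$ is a finite extension of subquotients of finite sums of the groups $\pi_{i+j}\widehat{D}$, $0\leq j\leq n$. For $i\geq\delta$ these have finite exponent. The general case follows by Mayer--Vietoris induction, since $H^{-i}$ of a union is controlled by $H^{-i}$ of the two open sets and $H^{-i-1}$ of their intersection. The corollary is the case $\delta=1$ of Theorem \ref{main_envelope}, combined with (E3) and the second part of Proposition \ref{KO}.
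\end{proof}

\subsection{Lower bounds.}

\begin{prop}\label{lower}
Let $P$ and $A$ be as in Theorem \ref{main_envelope}, and let $x$ be a point with $\vdim(x)<0$. Then for some $j\geq-\vdim(x)-1$, the $p$-power torsion of $\pi_{j}\Env_{P}(A)$ has infinite exponent.
\end{prop}

\begin{proof}
Localize $P$ at $x$, and put $D=\Env_{P}(A)$, $h=\dim\ol{P}$ and $r=r(x)>h$. Let $z_{1},\dots,z_{h}\in P$ lift a regular system of parameters of $\ol{P}$. Then $R=P/(z_{1},\dots,z_{h})$ is a discrete valuation ring with uniformizer $p$.

Apply Proposition \ref{skeleton} to a minimal system of generators of $J(A)$. By minimality, the coefficients $a_{1},\dots,a_{r}$ of each relation vanish at $x$. So they map into $pR$, as do the $f_{i}$. Then $pa_{0}$ maps into $p^{2}R$, and all relations become small over $R$. After a translation, the $f_{i}$ become zero in $R$. Lemma \ref{small} gives an isogeny
$$
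B_{R}^{\otimes r}\longrightarrow D\otimes_{P}R.
$$
The source has $(R/p^{m})^{\otimes r}$ as a summand for every $m$. Hence $\pi_{r-1}(D\otimes_{P}R)$ has torsion of infinite exponent.

This group is filtered by subquotients of $\Tor^{P}_{l}(\pi_{j}D,R)$ with $l+j=r-1$ and $l\leq h$, so that $j\geq r-h-1$. For $j\geq 1$ the module $\pi_{j}D$ is torsion. If $j=0$ occurs, then $l=h$, and the corresponding piece is the top quotient of the filtration. It embeds in $\Tor_{h}^{P}(\pi_{0}D,R)\subset\pi_{0}D$. So if the torsion of every $\pi_{j}D$ with $j\geq r-h-1$ had finite exponent, the same would hold for $\pi_{r-1}(D\otimes_{P}R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part 1]
For a finite $k$-algebra we have $\vdim(x)=-\delta(x)$. Proposition \ref{lower} gives torsion of infinite exponent in some degree $j\geq\delta-1$, and Theorem \ref{main_envelope} forces $j=\delta-1$. The last assertion follows from this and Corollary \ref{aci}.
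\end{proof}

To see this torsion in cohomology, we need torsion elements which are horizontal. We write them down explicitly.

\begin{prop}\label{horizontal}
Let $P=W[x,y]$ and $A=k[x,y]/(x,y)^{2}$. There is a constant $e_{0}$ such that for every $e$, the ring $D^{\cl}$ contains a horizontal torsion element of order at least $p^{e-e_{0}}$, homogeneous of degree $4p^{e}$ in $x,y$.
\end{prop}

\begin{proof}
Take $f=(x^{2},xy,y^{2})$ in Proposition \ref{skeleton}. For each relation, $a_{1},a_{2},a_{3}$ lie in $(p,x,y)$ by minimality, and $a_{0}\in(x,y)^{2}$. Thus all relations become small over $P[f_{1}^{p}/p,f_{2}^{p}/p,f_{3}^{p}/p]$. By Lemmas \ref{small} and \ref{tube}, the map $D(f)\rightarrow\Env_{P}(A)$ is an isogeny. Let $p^{e_{0}}$ kill the kernel of $\pi_{0}D(f)\rightarrow D^{\cl}$.

The ring $\pi_{0}D(f)$ is the underived tensor product of $P$ and $W\langle t_{1},t_{2},t_{3}\rangle$ over $W[t_{1},t_{2},t_{3}]$. The part of $P$ of even degree is $W[t_{1},t_{2},t_{3}]/(\Delta)$, where $\Delta=t_{2}^{2}-t_{1}t_{3}$. Therefore $W\langle t_{1},t_{2},t_{3}\rangle/(\Delta)$ is a direct summand of $\pi_{0}D(f)$. Put
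$$
M_{j,l}=\gamma_{j}(t_{1})\gamma_{j}(t_{3})\gamma_{l}(t_{2})^{2},\qquad\theta_{n}=\sum_{j+l=n}M_{j,l},\qquad\sigma_{n}=\sum_{j+l=n}(l-j)M_{j,l}.
$$
With sums over $j+l=n$, we have $t_{2}^{2}\theta_{n-1}=\sum l^{2}M_{j,l}$ and $t_{1}t_{3}\theta_{n-1}=\sum j^{2}M_{j,l}$. Hence
$$
\Delta\,\theta_{n-1}=n\,\sigma_{n}.
$$
The element $\theta_{n-1}$ is not divisible by $p$, since $\gamma_{n-1}(t_{1})\gamma_{n-1}(t_{3})$ occurs in it with coefficient $1$. If $p^{m}\sigma_{n}=\Delta\eta$, then $p^{m}\theta_{n-1}=n\eta$, so $n$ divides $p^{m}$ in $W$. Thus for $n=p^{e}$, the element $\sigma_{n}$ has order exactly $p^{e}$ in $\pi_{0}D(f)$, and order at least $p^{e-e_{0}}$ in $D^{\cl}$.

It remains to check that $\sigma_{n}$ is horizontal. Write $\partial_{i}=\partial/\partial t_{i}$. Then
$$
2\,\partial_{1}\sigma_{n}=t_{2}\,\partial_{1}\partial_{2}\theta_{n}-2t_{3}\theta_{n-1},\qquad\partial_{2}\sigma_{n}=-t_{1}\,\partial_{1}\partial_{2}\theta_{n}+2t_{2}\theta_{n-1}.
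$$
Indeed, multiply these by $t_{1}$ and by $t_{2}$ respectively, and compare the coefficients of $M_{j,l}$. They become the identities $2j(l-j)=2jl-2j^{2}$ and $2l(l-j)=-2jl+2l^{2}$. In $D^{\cl}$ we obtain
$$
\frac{\partial\sigma_{n}}{\partial x}=2x\,\partial_{1}\sigma_{n}+y\,\partial_{2}\sigma_{n}=(xt_{2}-yt_{1})\,\partial_{1}\partial_{2}\theta_{n}+2(yt_{2}-xt_{3})\,\theta_{n-1}=0.
$$
The derivative with respect to $y$ vanishes by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part 2]
Let $A_{1}=k[x,y]/(x,y)^{2}$ and $C=D^{\cl}\otimes_{P}\Omega^{\bullet}_{P/W}$. The complex $C$ is graded by the degree in $x,y$. Each homogeneous part is a bounded complex of finitely generated $W$-modules, and so is equivalent to the sum of its cohomology groups. By Proposition \ref{horizontal}, $C$ has a direct summand
$$
L=\bigoplus_{e}W/p^{m_{e}},\qquad m_{e}\rightarrow\infty,
$$
in degree $0$. Hence $L[\delta-1]$ is a direct summand of $C^{\otimes\delta}$.

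By Corollary \ref{aci}, the K\"unneth formula and Lemma \ref{tensor}, there is an isogeny from $\RG(A_{1}^{\otimes\delta}/W)$ to the completion of $C^{\otimes\delta}$. So it suffices to show that $\pi_{0}\widehat{L}$ has infinite rank. This group surjects onto the classical $p$-adic completion of $L$. For each infinite set $E$ of indices, the latter contains the element whose $e$-th coordinate is $p^{\lfloor m_{e}/2\rfloor}$ for $e\in E$, and zero otherwise. This element has infinite order, and disjoint sets $E$ give linearly independent elements.
\end{proof}

\begin{rem}
The same sums, formed from the elements $\sigma_{p^{e}}$ themselves, converge to horizontal elements of the classical completion of $D^{\cl}$. Projecting to homogeneous parts shows that they are linearly independent. So the classical group $H^{0}_{\mathrm{crys}}(A_{1}/W)[1/p]$ is infinite-dimensional, as stated in the introduction.
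\end{rem}

\begin{rem}
Suppose that some point has negative virtual dimension. By Proposition \ref{lower} and Theorem \ref{main_envelope}, the highest degree in which $\Env_{P}(A)$ has torsion of infinite exponent lies between
$$
\max_{x}\bigl(\delta(x)-\dim(\pi_{0}A)_{x}\bigr)-1\qquad\text{and}\qquad\max_{x}\delta(x)-1.
$$
The two bounds agree whenever the largest defect is attained at a generic point. In the remaining cases we do not determine this degree exactly.
\end{rem}

\end{document}
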